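\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\hI}{\widehat{I}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Binary jumps in continuum: global evolution of states and the
Vlasov-type scaling limit for all times}
\author{Claude}
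\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an infinite system of particles in $\R^d$ which jump in pairs.
Finkelshtein, Kondratiev, Kutoviy and Lytvynov constructed the evolution of
sub-Poissonian states of this system, and its Vlasov-type limit, on a short
time interval. We prove that both exist for all times, in every dimension and
at every initial density, if the jump rate is symmetric, bounded, of finite
range and, for $d\ge2$, bounded below on short jumps. The limiting
Boltzmann-type equation then has a global solution, and the rescaled
correlation functions converge in the supremum norm, with error $O(\eps)$ for
Poisson initial states. Under the original, weaker assumptions we find the
optimal existence time, which is at least twice the known one, and we show that
the density can blow up at that time.
\end{abstract}

\section{Introduction}

A configuration of infinitely many particles in $\R^d$, $d\in\N$, is a locally
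finite set $\ga\subset\R^d$, and we write $\Ga$ for the space of such sets. In
the dynamics of binary jumps, particles move only in pairs. Its informal
generator is
\begin{equation}\label{gen}
(LF)(\ga)=\sum_{\{x_1,x_2\}\subset\ga}\int_{\R^{2d}}c(x,y)
\bigl(F(\ga\setminus\{x_1,x_2\}\cup\{y_1,y_2\})-F(\ga)\bigr)\,dy .
\end{equation}
Here $x=(x_1,x_2)$ and $y=(y_1,y_2)$. The measurable function $c\ge0$ is
unchanged when $x_1$ is interchanged with $x_2$, or $y_1$ with $y_2$. The jump
rate of a particle grows with the number of its neighbours, so it is unbounded.

The equilibrium process was studied in \cite{FKKL1}, and the non-equilibrium
problem in \cite{FKKL2}. The latter paper starts from a state whose correlation
functional obeys a sub-Poissonian bound $k_0(\eta)\le MC_0^{|\eta|}$. It proves
that the state evolves within the sub-Poissonian class for
\begin{equation}\label{oldtime}
t<\frac1{(c_3+c_4)C_0},
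\end{equation}
where $c_4\le c_3$ are integrals of $c$ recalled in Section~2; see
\cite[Theorems 3.6 and 3.9]{FKKL2}. On the same interval it proves weak
convergence of correlation functions in the Vlasov-type scaling of \cite{FKK}.
The limiting kinetic equation is solved there for all times under an additional
inequality between marginals of $c$, which provides a maximum principle.

For jumps of single particles with repulsion, a global evolution of
sub-Poissonian states was obtained in \cite{BK}. For jumps with attraction
\cite{Koz} and for jumps with coalescence \cite{KP}, the constructions are again
local in time, and continuation is listed as an open problem in \cite{Koz}. On
the lattice, zero-range processes with superlinear rates were constructed in
\cite{BRSS,AAJ} by using that these processes preserve the order of
configurations. Binary jumps have no such monotonicity, and no repulsion limits
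the arrival of particles in a crowded region. We know of no extension of the
results of \cite{FKKL2} beyond \eqref{oldtime}.

Our main result removes the restriction on time. Suppose that $c$ is symmetric,
bounded and of finite range. If $d\ge2$, suppose also that $c$ is bounded away
from zero when its four arguments are close together. Translation invariance,
continuity and smallness are not assumed. We prove that every sub-Poissonian
state then has a unique sub-Poissonian evolution on $[0,\infty)$. We also prove
that the kinetic equation is globally solvable for all bounded non-negative
data, and that it describes the Vlasov-type limit on every bounded time
interval, in the supremum norm.

Some assumption beyond those of \cite{FKKL2} is necessary for this. In the
generality of that paper, we extend \eqref{oldtime} to $t<1/(c_4C_0)$, and we
give a symmetric rate for which the density blows up exactly at this time.

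The global result rests on an a priori bound for finite systems. We condition
the process on having particles at prescribed points, and estimate from below
the entropy cost of this conditioning. The local part of the estimate follows
the method of localized relative entropy of Holley and Stroock \cite{HS} and
Fritz \cite{Fr}: in a reversible system, entropy enters a large cube only
diffusively. Since our rates are quadratic, we close this estimate with a
many-particle inequality of Nash type, cf.\ \cite{Na}. The size of the cubes is
chosen according to the largest scale at which a path is overcrowded, in the
spirit of Ruelle's superstability estimates \cite{Ru}. To obtain pointwise
bounds we add small atoms to the reference measure. For the scaling limit we use
correlation errors, as Paul, Pulvirenti and Simonella \cite{PPS} do for systems
of finite total mass. In their setting the a priori bounds come from
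conservation of mass, while here they are the main difficulty.

Section~2 fixes the notation and the conditions on $c$. In Section~3 we reduce
the evolution problem to bounds for finite systems and determine the optimal
existence time in the general case (Theorem~\ref{th-local}). Section~4 contains
the entropy estimates and the global evolution of states
(Theorem~\ref{th-global}). Section~5 treats the Vlasov-type scaling
(Theorem~\ref{th-vlasov}).

\section{Preliminaries}

We use the maximum norm on $\R^d$. The sets $\Delta_j=j+[0,1)^d$, $j\in\Z^d$,
are called \emph{cells}. A union of cells is identified with the corresponding
subset of $\Z^d$, and we put $B(i,R)=\bigcup_{|j-i|\le R}\Delta_j$.

Configurations are regarded as sums of Dirac measures. Thus $\ga(\La)$ is the
number of particles in $\La$, and $\xi+x$ is $\xi$ with the points of $x$ added.
We write $\ga_\La$ for the restriction of $\ga$ to $\La$, and $|\eta|$ for the
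number of points of a finite configuration $\eta$. A function $k$ of finite
configurations is a sequence of symmetric functions $k^{(n)}$ on $(\R^d)^n$.

For a Radon measure $\nu$ on $\R^d$, the Lebesgue--Poisson measure on finite
configurations is $\la_\nu=\sum_{n\ge0}\nu^{\otimes n}/n!$. Multiple points are
allowed if $\nu$ has atoms. For $\nu=dx$ we write $\la$. Both $\la_\nu$ and the
Poisson measure with intensity $\nu$ satisfy the Mecke identity
\[
\int\sum_{x\in\ga}F(\ga-x,x)\,\la_\nu(d\ga)=\iint F(\xi,x)\,\nu(dx)\,\la_\nu(d\xi).
\]

A \emph{state} is a probability measure $\mu$ on $\Ga$. Its correlation
functional $k_\mu$ is defined by
$\int\sum_{\eta\Subset\ga}G(\eta)\,d\mu=\int Gk_\mu\,d\la$ for $G\ge0$, where the
sum runs over finite subsets of $\ga$. Let $\K_C$ be the space of functions $k$
with $\esssup|k(\eta)|C^{-|\eta|}<\infty$. A state is \emph{sub-Poissonian} if
$k_\mu\in\K_C$ for some $C$. We use two known facts; see \cite{Le1,Le2,KK} and the
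proof of \cite[Theorem 3.9]{FKKL2}.
\begin{itemize}
\item The projection of a sub-Poissonian state onto a bounded set $\La$ has a
density $D^\La$ with respect to $\la$, and
$k_\mu(\eta)=\int_{\xi\subset\La}D^\La(\eta+\xi)\,\la(d\xi)$ for $\eta\subset\La$.
\item Let $0\le k\in\K_C$ and $k(\emptyset)=1$. Suppose that $\int Gk\,d\la\ge0$
for every bounded $G$ with bounded support such that
$\sum_{\eta\Subset\ga}G(\eta)\ge0$ on $\Ga$. Then $k$ is the correlation
functional of a unique state (Lenard's criterion).
\end{itemize}
Bounded support means that both the number and the positions of the points are
bounded.

Put $a_1(x)=\int c(x,y)\,dy$ and $a_2(x)=\int c(y,x)\,dy$, and let
\begin{gather*}
c_1=\|a_1\|_\infty,\qquad c_2=\|a_2\|_\infty,\\
c_3=\esssup_{x_1}\int a_1(x)\,dx_2,\qquad c_4=\esssup_{x_1}\int a_2(x)\,dx_2 .
\end{gather*}
The assumptions of \cite{FKKL2} are
\begin{equation}\label{basic}
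c_1,c_2,c_3,c_4<\infty,\qquad a_2\le a_1 .
\end{equation}
For the global results we assume that, with some positive $c^*,c_*,r,r_0$ and for
all $x,y$,
\begin{itemize}
\item[(A1)] $c(x,y)=c(y,x)$;
\item[(A2)] $c(x,y)\le c^*$, and $c(x,y)=0$ if $\diam\{x_1,x_2,y_1,y_2\}>r$;
\item[(A3)] in the case $d\ge2$, $c(x,y)\ge c_*$ if
$\diam\{x_1,x_2,y_1,y_2\}\le r_0$.
\end{itemize}
Conditions (A1) and (A2) imply \eqref{basic}.

For a function $u$ of two points let
\[
(Vu)(x)=\int c(y,x)u(y)\,dy-a_1(x)u(x),
\]
and let $V_{ij}$ denote $V$ acting on the $i$-th and $j$-th variables. We study the
hierarchy
\begin{equation}\label{hier}
\partial_tk_t^{(n)}=\eps\sum_{1\le i<j\le n}V_{ij}k_t^{(n)}
+\sum_{i=1}^n\int V_{i,n+1}k_t^{(n+1)}\,dx_{n+1},\qquad n\ge0 .
\end{equation}
In the notation of \cite{FKKL2} it reads $\partial_tk_t=(\eps L_0^*+W^*)k_t$. For
$\eps=1$ it governs the correlation functional of the dynamics \eqref{gen}. For
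$\eps\in(0,1]$ it governs $\eps^{|\eta|}$ times the correlation functional of the
dynamics with generator $\eps L$.

By a \emph{solution} we mean a family $k_t$ which satisfies \eqref{hier}, has
components of class $C^1$ in $t$ with values in $L^\infty$, and is bounded in some
$\K_C$ on each compact time interval. A weak solution in the sense of \cite{FKKL2}
has Lipschitz components by \eqref{hier}, so it is a solution in this sense.

Finally, for $a,b\ge0$ we put
\begin{equation}\label{Psi}
\Psi(a|b)=a\log\frac ab-a+b=\sup_{v\in\R}\bigl\{av-b(e^v-1)\bigr\}.
\end{equation}
This function is jointly convex and lower semicontinuous, and
$\Psi(a|b)\ge(\sqrt a-\sqrt b)^2$.

\section{Functional evolution}

In this section we assume only \eqref{basic}. The operator $\eps\sum V_{ij}$ is
bounded on $L^\infty$. It is the sum of a positive operator and a multiplication
operator, and it maps $1$ to a non-positive function. Hence it generates a
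semigroup of positive contractions. The last sum in \eqref{hier} has norm at most
$n(c_3+c_4)$, and its positive (gain) part has norm at most $nc_4$.

\begin{proposition}\label{uniq}
A solution of \eqref{hier} is determined by its initial value.
\end{proposition}

\begin{proof}
Let $u_n(t)$ be the norm of the $n$-th component of the difference of two
solutions. On a compact interval $u_n\le MC^n$. Duhamel's formula gives
$u_n(t)\le n(c_3+c_4)\int_0^tu_{n+1}\,ds$. After $q$ iterations,
\[
u_n(t)\le MC^n\binom{n+q-1}{q}\bigl((c_3+c_4)Ct\bigr)^q .
\]
This tends to zero as $q\to\infty$ if $(c_3+c_4)Ct<1$. We repeat the argument on
successive intervals.
\end{proof}

Fix $\eps\in(0,1]$ and a sub-Poissonian state $\mu$, and put
$k_0=\eps^{|\cdot|}k_\mu$. Let $\La_l=[-l,l]^d$, and let $D_0^l$ be $D^{\La_l}$
multiplied by the indicator of $\{|\ga|\le N_l\}$. A finite configuration evolves
under $\eps L$ as a jump process with bounded rates. Let $D^l_t$ be the resulting
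density at time $t$, and set
\begin{equation}\label{approx}
k_t^l(\eta)=\eps^{|\eta|}\int D_t^l(\eta+\xi)\,\la(d\xi).
\end{equation}
Then $0\le k_0^l\le k_0$. We let $N_l$ grow so fast that each component of $k_0^l$
converges weakly$^*$ to that of $k_0$.

The components of $D_t^l$ satisfy $\partial_tD=\eps\sum V_{ij}D$, and
$\int Vu\,dx=0$. Hence $k^l_t$ satisfies \eqref{hier} in $L^1$. Its components of
order $n>N_l$ vanish, and solving the equations downwards from $N_l$ shows that it
is a solution in our sense. We call $k_t^l$ the \emph{finite approximations}.

\begin{proposition}\label{limit}
Suppose that $k_t^l$ is bounded in some $\K_C$, uniformly in $l$ and $t\in[0,T]$.
Then its components converge weakly$^*$ to those of a solution $k_t$ on $[0,T]$
with initial value $k_0$. For each $t$, the function $\eps^{-|\cdot|}k_t$ is the
correlation functional of a unique state.
\end{proposition}

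\begin{proof}
By \eqref{hier}, each component is bounded and Lipschitz in $t$, uniformly in $l$.
So every subsequence has a further subsequence which converges weakly$^*$ for all
$n$ and $t$. The operators in \eqref{hier} are adjoints of bounded operators on
$L^1$. Therefore the limit satisfies the integrated equations and is a solution.
By Proposition~\ref{uniq} the whole sequence converges. The positivity condition in
Lenard's criterion holds for $\eps^{-|\cdot|}k_t^l$ and passes to the limit, and
$k_t(\emptyset)=1$.
\end{proof}

\begin{theorem}\label{th-local}
{\rm(i)} Let \eqref{basic} hold and $k_0(\eta)\le MC_0^{|\eta|}$. Then
\eqref{hier} has a unique solution for $t<1/(c_4C_0)$. It corresponds to an
evolution of states, and
\[
0\le k_t(\eta)\le MC_t^{|\eta|},\qquad C_t=\frac{C_0}{1-c_4C_0t}.
\]

{\rm(ii)} There are a bounded rate $c$ satisfying \eqref{basic} and {\rm(A1)}, with
$c_3=c_4=1$, and a Poisson state with intensity at most $1$, such that for
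$\eps=1$
\[
\|k_t^{(1)}\|_\infty=\frac1{1-t},\qquad 0\le t<1 .
\]
\end{theorem}

\begin{proof}
(i) The finite approximations are non-negative, so we may discard the loss part of
the last sum in \eqref{hier}. Their norms $u_n(t)$ thus satisfy
$u_n(t)\le MC_0^n+nc_4\int_0^tu_{n+1}\,ds$, and $u_n=0$ for $n>N_l$. Since
$(C_t^n)'=nc_4C_t^{n+1}$, downward induction gives $u_n(t)\le MC_t^n$. Now apply
Propositions~\ref{uniq} and~\ref{limit}.

(ii) For each pair of integers $J\ge1$, $q\ge2$, choose a block of sets
$E_0,\dots,E_J,E_w$ with Lebesgue measures $|E_j|=q^{J+1-j}$ and $|E_w|=q^{J+2}$.
All sets in all blocks are to be disjoint. For $1\le j\le J$ put
\[
c(x,y)=c(y,x)=\frac{1}{(1+2/q)\,|E_{j-1}|^2|E_w|}
\]
if $x\in E_{j-1}^2$ and $y\in(E_j\times E_w)\cup(E_w\times E_j)$. Put $c=0$
elsewhere.

Apart from the factor $(1+2/q)^{-1}$, the $j$-th of these transitions contributes
to $\int a_1(x)\,dx_2$ the amount $1$ on $E_j$, the amount $2/q$ on $E_{j-1}$, and
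the amount $q^{-1-j}$ on $E_w$. Hence $c_3=c_4\le1$. Moreover $a_1\le2/q$ on the
block. Take the Poisson state with intensity $1$ on the sets $E_0,\dots,E_J$ of
every block, and $0$ elsewhere. By (i), $k_t^{(n)}\le(1-t)^{-n}$.

Fix $J$. For $\alpha\in\{0,\dots,J,w\}^n$, let $v_t(\alpha)$ be the average of
$k_t^{(n)}$ over $E_{\alpha_1}\times\dots\times E_{\alpha_n}$ in the block $(J,q)$.
Write $\alpha^i$ for $\alpha$ with its $i$-th entry removed. Averaging
\eqref{hier} gives
\[
\partial_tv_t(\alpha)=\sum_{i:\,\alpha_i\in\{1,\dots,J\}}
\bigl(v_t(\alpha^i,\alpha_i-1,\alpha_i-1)-v_t(\alpha,w)\bigr)+O(1/q),
\]
for fixed $n$ and locally uniformly in $t<1$. By the Arzel\`a--Ascoli theorem,
$v$ has limit points as $q\to\infty$, and they solve this system without the error
term. The iteration in Proposition~\ref{uniq} shows that the limit is unique.
Therefore it equals $\prod_ip_{\alpha_i}(t)$, where
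\[
p_w=0,\qquad p_0=1,\qquad p_j(t)=1+\int_0^tp_{j-1}(s)^2\,ds .
\]
It follows that $\|k_t^{(1)}\|_\infty\ge p_J(t)$ for every $J$. The functions $p_J$
are the Picard iterates for $p'=p^2$, $p(0)=1$, and they increase to $(1-t)^{-1}$.
This proves the formula, and comparison with (i) gives $c_4=1$.
\end{proof}

\section{Global evolution}

From now on (A1)--(A3) hold. A dilation of $\R^d$ changes only the constants in our
statements, so we take $r_0=2$. Fix $T>0$ and $C_0\ge1$. In this section $C$
denotes positive constants depending only on $d,r,c^*,c_*,C_0,T$. We also use a
large power of two, $R_*$, which depends on the same data and will be increased
finitely many times. The constants $C$ do not depend on $R_*$. We put
$\delta=1/(d+2)$.

Let $z\ge1$, and let $\nu$ be a measure with $z\le\nu(\Delta_j)\le2z$ for all $j$.
Fix $t\le T$. Let $P^\nu_\ga$ be the law of the process $(\ga_s)_{s\le t}$, started
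from a finite configuration $\ga$, in which each ordered pair $x$ of distinct
particles jumps to $dy$ at the rate
\[
\tfrac12C_0z^{-3}c(x,y)\,\nu^{\otimes2}(dy).
\]
For $\nu=z\,dx$ and $z=C_0/\eps$, the generator is $\eps L$. By (A1) and the Mecke
identity, the measure $\int P_\ga^\nu\,\la_\nu(d\ga)$ is invariant under time
reversal.

Let $D\ge0$ be a bounded function with bounded support, and put
$P=\int D(\ga)P^\nu_\ga\,\la_\nu(d\ga)$. Let $\G$ be an event with $P(\G)>0$, and let
$Q=P(\,\cdot\cap\G)/P(\G)$. Let $U$ be a finite union of cells, and let $\pi$ be the
Poisson measure on $U$ with intensity $\nu$.

We describe a jump inside $U$ by the triple $(\xi,x,y)$, where $\xi$ consists of the
other particles in $U$. The measure
\[
\sigma(d\xi,dx,dy)=\tfrac12C_0z^{-3}c(x,y)\,\pi(d\xi)\,
\nu^{\otimes2}(dx)\,\nu^{\otimes2}(dy)
\]
is symmetric in $x$ and $y$. For a union of cells $\La\subset U$, let $\T_\La$ be the
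set of triples with $x_1,x_2,y_1,y_2\in\La$.

Let $f_s$ be the density, with respect to $\pi$, of the $Q$-law of $(\ga_s)_U$. Let
$J_s(\xi,x,y)$ be the density, with respect to $ds\,d\sigma$, of the $Q$-expected
number of jumps in $\T_U$. These densities exist and are bounded. Indeed,
$Q\le P/P(\G)$, and the density of $P$ at time $s$ is $E^\nu_\ga D(\ga_s)$. This
vanishes for large $|\ga|$ and decays exponentially in $\max_{x\in\ga}|x|$, because
the total jump rate and the jump lengths are bounded.

Let $f_s^\La$ and $J_s^\La$ be obtained from $f_s$ and $J_s$ by averaging, with respect
to $\pi$, over the particles in $U\setminus\La$. We suppress the time variable and
write $f^\La_-=f^\La_s(\xi+x)$ and $f_+^\La=f_s^\La(\xi+y)$. Define
\begin{gather*}
H_s^\La=\int f_s^\La\log f_s^\La\,d\pi,\qquad
I(\La)=\int_0^t\!\!\int_{\T_U\cap\{x_1\in\La\}}\Psi(J|f^U_-)\,d\sigma\,ds,\\
\hI_\La(s)=\int_0^s\!\!\int_{\T_\La}\Psi(J^\La|f_+^\La)\,d\sigma\,ds',\qquad
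\hI_\La=\hI_\La(t).
\end{gather*}
Thus $I$ measures the cost of the conditioning, and $\hI$ plays the role of entropy
dissipation. By Jensen's inequality, $H_s^\La$ and $\hI_\La(s)$ increase with $\La$,
and
\begin{equation}\label{jensen}
\int_0^t\!\!\int_{\T_\La}\Psi(J^\La|f_-^\La)\,d\sigma\,ds\le I(\La).
\end{equation}

Enumerate the cells of $U$, and let $U_p$ be the union of the first $p$ of them. Give
the $p$-th cell the mass $H_0^{U_p}-H_0^{U_{p-1}}\ge0$, and call the resulting measure
$\kappa_0$. Relative entropy with respect to a product measure is supermodular (this
is strong subadditivity). Hence $H_0^\La\le\kappa_0(\La)$ for all $\La$, with equality
for $\La=U$. We set
\[
\kappa=\kappa_0+I,\qquad \kappa(\phi)=\sum_j\phi(j)\kappa(\Delta_j).
\]

\begin{proposition}\label{cost}
Suppose that the $P$-law of $(\ga_0)_U$ has density at most $1$ with respect to
$\la_\nu$. Then $\kappa(U)\le\nu(U)-\log P(\G)$.
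\end{proposition}

\begin{proof}
Take bounded functions $w(\ga_U)$ and $v(s,\xi,x,y)$, the latter supported on $\T_U$.
Let $\log Z$ be $w(\ga_0)$, plus the sum of $v$ over the jumps of the path, minus the
integral of $e^v-1$ against the jump rates along the path. The exponential martingale
of a jump process (see e.g.\ \cite[Appendix~1]{KL}) gives
$\int Z\,dP\le e^{\nu(U)}\int e^w\,d\pi$. By Jensen's inequality,
$E_Q\log Z\le\log\int Z\,dP-\log P(\G)$. That is,
\[
\int wf_0\,d\pi-\log\int e^w\,d\pi
+\int_0^t\!\!\int_{\T_U}\bigl(vJ-(e^v-1)f_-^U\bigr)\,d\sigma\,ds
\le\nu(U)-\log P(\G).
\]
The supremum of the left side over $w$ and $v$ is $H_0^U+I(U)$.
\end{proof}

Suppose that a cube of cells $B\subset U$ satisfies
\begin{equation}\label{light}
\nu(B)\le m,\qquad\sup_{s\le t}\ga_s(B)\le m\quad Q\text{-a.s.}
\end{equation}
Then (A2) gives the crude bound
\begin{equation}\label{crude}
\int_{\T_B}f_-^B\,d\sigma\le Cm^2/z .
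\end{equation}
The following inequality of Nash type improves it. This is the only place where (A3)
is used.

\begin{proposition}\label{nash}
Let $d\ge2$ and let \eqref{light} hold. For every positive integer $\ell$ not exceeding
the side of $B$,
\[
\int_0^t\!\!\int_{\T_B}f_-^B\,d\sigma\,ds
\le C\ell^2\bigl(I(B)+\hI_B\bigr)+\frac{Cm^2}{z\ell^d}.
\]
\end{proposition}

\begin{proof}
Fix $s$ and write $N_j=\ga_s(\Delta_j)$. For $j\in B$ define $G_j\ge0$ by
\[
G_j(\xi)^2=\nu(\Delta_j)^{-2}\int_{\Delta_j^2}f^B_s(\xi+x)\,\nu^{\otimes2}(dx).
\]
By the Mecke identity, $\int G_j^2\,d\pi=\nu(\Delta_j)^{-2}E_QN_j(N_j-1)$. Hence, by (A2),
\begin{equation}\label{n1}
\int_{\T_B}f_-^B\,d\sigma\le\frac Cz\sum_{j\in B}E_QN_j^2
\le Cz\sum_{j\in B}\int G_j^2\,d\pi+\frac{Cm}z .
\end{equation}
If $j\sim j'$ are adjacent cells, then $c\ge c_*$ on $\Delta_j^2\times\Delta_{j'}^2$. The
triangle inequality in $L^2$ gives
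\begin{align}
z\sum_{j\sim j'}\int(G_j-G_{j'})^2\,d\pi
&\le C\int_{\T_B}\Bigl(\sqrt{f_-^B}-\sqrt{f_+^B}\Bigr)^2d\sigma\notag\\
&\le C\int_{\T_B}\bigl(\Psi(J^B|f_-^B)+\Psi(J^B|f_+^B)\bigr)\,d\sigma .\label{n2}
\end{align}
Divide $B$ into boxes with sides in $[\ell,2\ell)$. The discrete Poincar\'e inequality in
these boxes yields
\begin{equation}\label{n3}
\sum_jG_j^2\le C\ell^2\sum_{j\sim j'}(G_j-G_{j'})^2+\ell^{-d}\Bigl(\sum_jG_j\Bigr)^2 .
\end{equation}
All $G_j(\xi)$ vanish if $\xi(B)>m$, and $B$ has at most $m$ cells. So the
Cauchy--Schwarz inequality and the Mecke identity give
\[
\int\Bigl(\sum_jG_j\Bigr)^2d\pi\le2m\sum_j\int\frac{G_j(\xi)^2}{\xi(\Delta_j)+1}\,\pi(d\xi)
\le\frac{2m}{z^2}\sum_jE_QN_j\le\frac{2m^2}{z^2}.
\]
Combine this with \eqref{n1}--\eqref{n3}, note that $\ell^d\le m$, integrate in $s$, and
use \eqref{jensen}.
\end{proof}

For $\phi:\Z^d\to[0,1]$ supported in $U$, put
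$H_s(\phi)=\int_0^1H_s^{\{\phi>\alpha\}}\,d\alpha$. Below, ``Lipschitz at scale $R$'' means
that the Lipschitz constant is at most $1/R$ times a constant depending only on $d$. It
is essential that $\kappa(\phi)$ has coefficient exactly one in the next estimate.

\begin{proposition}\label{local}
Let $R\ge R_*$, and let $B=B(i,8R)\subset U$ satisfy \eqref{light} with
$m=z(16R)^{d+1/4}$.

{\rm(i)} If $\phi:\Z^d\to[0,1]$ is supported in $B(i,5R)$ and Lipschitz at scale $R$, then
\[
H_s(\phi)\le\kappa(\phi)+CR^{-\delta}\kappa(B)+CzR^d,\qquad s\le t .
\]

{\rm(ii)} If $\mathcal I\subset[0,t]$ is a closed interval of length at most
$T(2/R)^{d+1}$, then
\[
E_Q\sup_{s\in\mathcal I}\ga_s\bigl(B(i,4R)\bigr)\le C\kappa(B)+CzR^d .
\]
\end{proposition}

\begin{proof}
We may assume that $\kappa(B)<\infty$. Let $B'$ be a cube with
$B(i,6R)\subset B'\subset B$.

\emph{Step 1: entropy balance.} Let $\La$ be a union of cells whose $r$-neighbourhood lies
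in $B'$. Let $\partial\La\subset\T_{B'}$ be the set of triples with at least one of
$x_1,x_2,y_1,y_2$ in $\La$ and at least one outside. For $\beta\in(0,1)$ put
\[
u=\log\frac{f_+^\La+\beta}{f_-^\La+\beta}.
\]
For a bounded function $F$ of $\ga_\La$, the time derivative of $\int Ff_s^\La\,d\pi$ is
$\int_{\T_{B'}}J^{B'}\bigl(F(\xi+y)-F(\xi+x)\bigr)\,d\sigma$. As $J$ is bounded, $f_s^\La$
is Lipschitz in $s$, and the chain rule gives, for almost all $s$,
\[
\frac d{ds}\int(f_s^\La+\beta)\log(f_s^\La+\beta)\,d\pi
=\int_{\T_\La}J^\La u\,d\sigma+\int_{\partial\La}J^{B'}u\,d\sigma .
\]
On $\T_\La$ we use the identity
\[
J^\La u=\Psi(J^\La|f_-^\La+\beta)-\Psi(J^\La|f_+^\La+\beta)+f_+^\La-f_-^\La .
\]
The difference $f_+^\La-f_-^\La$ has integral zero by the symmetry of $\sigma$, and
$\Psi(a|b+\beta)\le\Psi(a|b)+\beta$. Letting $\beta\to0$ and using \eqref{jensen} and
Fatou's lemma, we obtain
\begin{equation}\label{balance}
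H_s^\La+\hI_\La(s)\le\kappa(\La)+\sup_\beta\int_0^s\!\!\int_{\partial\La}J^{B'}u\,d\sigma\,ds' .
\end{equation}

\emph{Step 2: the boundary term.} In this step we omit the superscript $B'$. We claim that
\begin{equation}\label{expu}
\int_{\partial\La}f_-e^u\,d\sigma\le Cz^{-3}m^4\le CzR^{4d+1}.
\end{equation}
Bound $c$ by $c^*$, and consider the part of the integral in which a given $p$ of the two
points of $x$ lie in $\La$. Integrate $f_-$ over the remaining points of $x$ and over
$\xi_{B'\setminus\La}$; the function $u$ does not depend on these variables. By the Mecke
identity and \eqref{light}, the result is at most $m^{2-p}f_-^\La$. This cancels the
denominator of $e^u$. The $p$ points in $\La$ then contribute at most $m^p$. Finally, the
integral of $f_+^\La+\beta$ over $\xi$ and $y$ is at most $Cm^2$, again by the Mecke identity
and \eqref{light}. This proves \eqref{expu}.

By \eqref{Psi}, $Ju\le\Psi(J|f_-)+f_-e^u$. So \eqref{balance} implies
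\begin{equation}\label{rough}
\hI_\La\le2\kappa(B)+CzR^{4d+1}.
\end{equation}

For a sharper bound we use that $u$ changes sign when $x$ and $y$ are interchanged. With
$J^\dagger(\xi,x,y)=J(\xi,y,x)$, we have
\[
\int_{\partial\La}Ju\,d\sigma=\int_{\partial\La\cap\{u>0\}}(J-J^\dagger)u\,d\sigma .
\]
Put $u_*=(8d+2)\log R$, and let $\ell\ge\max(4,u_*)$. Apply \eqref{Psi} to $J$ with
$v=u/\ell$ and to $J^\dagger$ with $v=-u/\ell$, in both cases with $b=f_-$. Since
$2(\cosh v-1)\le v^2e^v$ for $v\ge0$, we get for $u>0$
\[
(J-J^\dagger)u\le\ell\,\Psi(J|f_-)+\ell\,\Psi(J^\dagger|f_-)+\ell^{-1}u^2e^{u/\ell}f_- .
\]
By symmetry, $\Psi(J^\dagger|f_-)$ and $\Psi(J|f_+)$ have the same integral over
$\partial\La$. For $u\le u_*$ the last term is at most $eu_*^2f_-/\ell$. For $u>u_*$ it is at
most $Ce^{u/2}f_-\le CR^{-4d-1}e^uf_-$. In view of \eqref{expu},
\begin{equation}\label{flux}
\int_{\partial\La}Ju\,d\sigma\le
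\int_{\partial\La}\Bigl(\ell\,\Psi(J|f_-)+\ell\,\Psi(J|f_+)+\frac{eu_*^2}\ell f_-\Bigr)d\sigma+Cz .
\end{equation}

\emph{Step 3: averaging over level sets.} Let $\phi:\Z^d\to[0,1]$ be Lipschitz at scale $R$,
and suppose that the $r$-neighbourhood of its support lies in $B'$. Apply \eqref{balance} and
\eqref{flux} to $\La_\alpha=\{\phi>\alpha\}$ and integrate over $\alpha\in(0,1)$. By (A2), a
given jump belongs to $\partial\La_\alpha$ only for a set of $\alpha$ of measure at most $C/R$.
Therefore
\begin{multline*}
H_s(\phi)+\int_0^1\hI_{\La_\alpha}(s)\,d\alpha\le\kappa(\phi)
+\frac{C\ell}R\bigl(I(B)+\hI_{B'}\bigr)\\
+\frac{C\log^2R}{R\ell}\int_0^t\!\!\int_{\T_{B'}}f_-^{B'}\,d\sigma\,ds'+Cz .
\end{multline*}
If $d\ge2$, take $\ell=\lceil R^{d/(d+1)}\rceil$ and use Proposition~\ref{nash}. We have
\[
\frac{\ell\log^2R}R\le CR^{-\delta},\qquad
\frac{m^2\log^2R}{zR\ell^{d+1}}\le CzR^{d-1/2}\log^2R\le CzR^d .
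\]
If $d=1$, take $\ell=R^{3/5}$ and use \eqref{crude}. Then $\ell/R\le R^{-\delta}$, and the term
with $f_-^{B'}$ is at most $CzR^{9/10}\log^2R\le CzR$. In both cases
\begin{equation}\label{cacc}
H_s(\phi)+\int_0^1\hI_{\La_\alpha}(s)\,d\alpha
\le\kappa(\phi)+CR^{-\delta}\bigl(\kappa(B)+\hI_{B'}\bigr)+CzR^d .
\end{equation}

\emph{Step 4: iteration.} Let $p_0=(d+2)(3d+1)$, and put $B^p=B\bigl(i,(6+p/p_0)R\bigr)$ for
$0\le p\le p_0$. Use \eqref{cacc} with $s=t$, $B'=B^{p+1}$, and a function $\phi$ equal to $1$
on $B^p$. This gives
\[
\hI_{B^p}\le C\kappa(B)+CzR^d+CR^{-\delta}\hI_{B^{p+1}} .
\]
The quantity $\hI_{B^{p_0}}$ is bounded by \eqref{rough} with $B'=B$, and
$R^{-p_0\delta}R^{4d+1}=R^d$. Hence $\hI_{B^0}\le C\kappa(B)+CzR^d$. Now \eqref{cacc} with
$B'=B^0$ proves (i).

To prove (ii), put $\La=B(i,4R)$, and let $s$ be the left endpoint of $\mathcal I$. The entropy
inequality and (i), with $\phi=1$ on $\La$, give
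\[
E_Q\ga_s(\La)\le H_s^\La+(e-1)\nu(\La)\le C\kappa(B)+CzR^d .
\]
A jump adds at most two particles to $\La$, and any jump that does so lies in $\T_B$. By
\eqref{Psi} with $v=1$, \eqref{jensen} and \eqref{crude}, the expected number of jumps in $\T_B$
during $\mathcal I$ is at most $I(B)+C|\mathcal I|m^2/z\le\kappa(B)+CzR^d$.
\end{proof}

The local estimates will be added up by means of a covering of Whitney type.

\begin{proposition}\label{cover}
Let $S\subset\Z^d$ be finite, and let numbers $R_j\ge R_*$, $j\in S$, be given. There are sets
$\net'\subset\net\subset S$, numbers $\rho_i\ge R_i$ and functions $\phi_i:\Z^d\to[0,1]$,
$i\in\net$, with the following properties, where $B_i=B(i,8\rho_i)$.
\begin{itemize}
\item[\rm(a)] Each cell lies in at most $C$ of the cubes $B_i$. If $B_i$ meets $B_{i'}$, then
$\rho_{i'}\le2\rho_i$. If $j\in S\cap B_i$, then $R_j\le2\rho_i$.
\item[\rm(b)] $\phi_i$ is supported in $B(i,3\rho_i)$ and Lipschitz at scale $\rho_i$. Moreover
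$\sum_i\phi_i\le1$, with equality on $S$.
\item[\rm(c)] For $i\in\net'$ there is $j\in S$ with $|j-i|\le2\rho_i$, $R_j>R_*$ and
$R_j\ge\rho_i/2$.
\item[\rm(d)] $\sum_{i\in\net}\rho_i^{d+1/24}\le C\sum_{i\in\net'}\rho_i^{d+1/24}+R_*^{d+1}|S|$.
\end{itemize}
\end{proposition}

\begin{proof}
For $i\in S$ put $\rho_i=\max_{j\in S}(R_j-|i-j|/100)$. Then $\rho_i\ge R_i$ and
$|\rho_i-\rho_j|\le|i-j|/100$. Let $\net$ be a maximal subset of $S$ such that the cubes
$\{x\in\R^d:|x-i|\le\rho_i/2\}$, $i\in\net$, are disjoint. By maximality and the Lipschitz bound,
every $j\in S$ satisfies $|j-i|\le2\rho_i$ for some $i\in\net$.

The last two assertions of (a) follow from the Lipschitz bound. The first then follows by comparing
the volumes of the disjoint cubes. For (b), take
\[
\psi_i(j)=\min\bigl\{1,(3-|j-i|/\rho_i)_+\bigr\},\qquad
\phi_i=\psi_i\Big/\max\Bigl\{1,\sum_{i'\in\net}\psi_{i'}\Bigr\},
\]
and use (a).

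Let $\net'$ consist of those $i\in\net$ for which (c) holds. The points with $\rho_i=R_*$
contribute at most $R_*^{d+1}|S|$ to the left side of (d). If $\rho_i>R_*$, then
$\rho_i=R_j-|i-j|/100$ for some $j$ with $R_j>R_*$, and the Lipschitz bound forces $\rho_j=R_j$.
Choose $i'\in\net$ with $|j-i'|\le2\rho_{i'}$. Then $\rho_{i'}/2\le R_j\le2\rho_{i'}$, so
$i'\in\net'$. Furthermore $\rho_i\le2\rho_{i'}$ and $|i-i'|\le202\rho_{i'}$. By disjointness, the sum
of $\rho_i^d$ over all $i$ assigned in this way to a given $i'$ is at most $C\rho_{i'}^d$. This
gives (d).
\end{proof}

For a finite configuration $\eta$, let $S(\eta)$ be the set of cells that it meets.

\begin{theorem}\label{th-global}
Let {\rm(A1)--(A3)} hold, let $\eps\in(0,1]$, and let $\mu$ be a state such that
$k_0=\eps^{|\cdot|}k_\mu\le C_0^{|\cdot|}$. Then \eqref{hier} has a unique solution on $[0,\infty)$,
and $\eps^{-|\cdot|}k_t$ is the correlation functional of a unique state $\mu_t$. For each $T>0$
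there is a constant $K$, depending only on $T$, $C_0$, $d$ and the constants in {\rm(A2)} and
{\rm(A3)}, such that
\begin{equation}\label{main}
k_t(\eta)\le\exp\bigl\{K|\eta|+K|S(\eta)|/\eps\bigr\},\qquad t\le T .
\end{equation}
The finite approximations obey the same bound. In particular, for $\eps=1$ every sub-Poissonian
state has a global evolution, and $k_t(\eta)\le e^{2K|\eta|}$ for $t\le T$.
\end{theorem}

\begin{proof}
Every sub-Poissonian state satisfies the hypothesis with some $C_0\ge1$, because
$k_0(\emptyset)=1$. Since $|S(\eta)|\le|\eta|$, Propositions~\ref{uniq} and~\ref{limit} reduce the
theorem to \eqref{main} for a finite approximation $k^l_t$.

Put $z=C_0/\eps$ and $\nu_0=z\,dx$. Let $D_0$ be the initial density of the approximation with
respect to $\la_{\nu_0}$. The hypothesis gives $\int D_0(\zeta+\xi)\,\la_{\nu_0}(d\xi)\le1$ for almost
all $\zeta$, and we choose a version with $D_0\le1$ and bounded support. By Fubini's theorem, almost
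every $\eta$ has the following property:
\begin{equation}\label{goodeta}
\int D_0(\eta'+\zeta+\xi)\,\la_{\nu_0}(d\xi)\le1
\quad\text{for all $\eta'\subset\eta$ and $\la$-a.a.\ $\zeta$.}
\end{equation}
Fix such an $\eta\ne\emptyset$, and put $n=|\eta|$ and $S=S(\eta)$. By reversibility,
$C_0^{-n}k_t^l(\eta)$ is, for almost all $\eta$, the total mass of the measure on paths
\[
\mathbf M=\int D_0(\ga_t)\,P^{\nu_0}_{\eta+\xi}\,\la_{\nu_0}(d\xi).
\]

\emph{Step 1: types of paths.} Given a path, call $B(j,R)$ \emph{heavy} if
\[
\sup_{s\le t}\ga_s(B(j,R))>zR^{d+1/4}.
\]
For $j\in S$, let $R_j$ be the least power of two, not smaller than $R_*$, such that $B(j,R)$ is not
heavy for any power of two $R\ge R_j$. It exists because the number of particles is finite.

If $R_j>R_*$, then $B(j,R_j/2)$ is heavy. In this case divide $[0,t]$ into $R_j^{d+1}$ equal closed
intervals, and let $\mathcal I_j$ be the first of them in which this cube exceeds its threshold. The
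\emph{type} $\tau$ of the path is the collection of all $R_j$ and $\mathcal I_j$. The sum of
$R^{d+1}R^{-d-2}$ over powers of two $R\ge R_*$ is at most $1$. So it suffices to prove, for every
type, that
\begin{equation}\label{goal}
\mathbf M(\tau)\le\exp\bigl\{Cn+CzR_*^{d+1}|S|\bigr\}\prod_{j\in S}R_j^{-d-2}.
\end{equation}
Fix $\tau$ with $\mathbf M(\tau)>0$. Apply Proposition~\ref{cover}, and put $U=\bigcup_{i\in\net}B_i$.

\emph{Step 2: adding atoms.} We turn the presence of particles at the points of $\eta$ into an event
of positive measure. For $x\in\eta\cap\Delta_j$ put $h_x=R_j^{-2d-1}$, and let
\[
\nu=\nu_0+\sum_{x\in\eta}h_x\delta_x,\qquad
w(\La)=\sum_{x\in\eta\cap\La}\log\frac1{h_x}.
\]
The paths under $\mathbf M$ start from configurations containing $\eta$. Hence
$\eta(\Delta_j)\le zR_j^{d+1/4}$, and so $z\le\nu(\Delta_j)\le2z$.

The $\nu$-process differs from the $\nu_0$-process by additional jumps onto the atoms. Along a path of
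type $\tau$, the rate of jumps onto $x\in\eta\cap\Delta_j$ is at most
\[
Cz^{-3}\bigl(zR_j^{d+1/4}\bigr)^2h_x\,z\le C .
\]
Therefore $P_\ga^{\nu_0}\le e^{Cn}P_\ga^\nu$ on paths of type $\tau$. Also, the restriction of $\la_\nu$ to
configurations with exactly one particle at each atom is $e^{-w(U)}$ times the image of $\la_{\nu_0}$
under $\xi\mapsto\eta+\xi$.

Let $D=D_0$ on configurations with at most one particle at each atom, and $D=0$ otherwise. Then
$D(\ga_t)=D_0(\ga_t)$ almost surely under $P_{\eta+\xi}^{\nu_0}$. Let $\G$ be the set of paths with
$\ga_t\supset\eta$ whose time reversal has type $\tau$. Define $P$, $Q$ and $\kappa$ as at the beginning of
this section. Reversing time, we find $\mathbf M(\tau)\le e^{w(U)+Cn}P(\G)$. By \eqref{goodeta},
Proposition~\ref{cost} applies. Thus $\kappa(U)<\infty$, and
\begin{equation}\label{upper}
\log\mathbf M(\tau)\le Cn+\nu(U)+w(U)-\kappa(U).
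\end{equation}

\emph{Step 3: a lower bound for $\kappa(U)$.} For $i\in\net$ there is a power of two in
$[8\rho_i,16\rho_i)$, and it exceeds $R_i$. So $B_i$ satisfies \eqref{light} with
$m=z(16\rho_i)^{d+1/4}$.

Under $Q$, all atoms in a set $\La$ are occupied at time $t$. This event has $\pi$-probability at most
$e^{-w(\La)}$, and hence $H_t^\La\ge w(\La)$. Write $w(\phi)=\sum_j\phi(j)w(\Delta_j)$ and
$\theta_i=\rho_i^{-\delta/2}$. Proposition~\ref{local}(i) gives
\begin{equation}\label{each}
w(\phi_i)\le\kappa(\phi_i)+C\theta_i^2\kappa(B_i)+Cz\rho_i^d .
\end{equation}
We multiply \eqref{each} by $1-\theta_i$ and sum over $i$. By (a) and (b),
\[
\sum_iw(\phi_i)=w(U),\qquad
\sum_i\theta_iw(\phi_i)\le Cn\sup_{\rho\ge1}\rho^{-\delta/2}\log(2\rho)\le Cn .
\]
Consider the function
\[
\chi=1-\sum_i(1-\theta_i)\phi_i=\Bigl(1-\sum_i\phi_i\Bigr)+\sum_i\theta_i\phi_i
\]
on $U$. By (a), it is at least $\theta_i/2$ on $B_i$. Since the overlap of these cubes is bounded,
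$\kappa(\chi)\ge C^{-1}\sum_i\theta_i\kappa(B_i)$. For large $R_*$, half of this absorbs the terms
$C\theta_i^2\kappa(B_i)$. We obtain
\begin{equation}\label{lower}
\kappa(U)\ge w(U)-Cn+C^{-1}\sum_{i\in\net}\theta_i\kappa(B_i)-Cz\sum_{i\in\net}\rho_i^d .
\end{equation}

Let $i\in\net'$, and take $j$ as in (c). Then $\rho_i/2\le R_j\le2\rho_i$ and
$B(j,R_j/2)\subset B(i,4\rho_i)$. Under $Q$, the cube $B(j,R_j/2)$ almost surely contains more than
$z(\rho_i/4)^{d+1/4}$ particles at some time in the reflection of $\mathcal I_j$. This is a fixed interval of
length at most $T(2/\rho_i)^{d+1}$. By Proposition~\ref{local}(ii), for large $R_*$ we have
$\kappa(B_i)\ge C^{-1}z\rho_i^{d+1/4}$. As $\delta/2\le1/6$,
\begin{equation}\label{gain}
\theta_i\kappa(B_i)\ge C^{-1}z\rho_i^{d+1/12},\qquad i\in\net' .
\end{equation}

\emph{Step 4: conclusion.} We have $\nu(U)\le Cz\sum_{\net}\rho_i^d$ and, by (a),
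$\sum_{j\in S}\log R_j\le C\sum_{\net}\rho_i^d\log(2\rho_i)$. Hence \eqref{upper}, \eqref{lower} and
\eqref{gain} give
\[
\log\Bigl(\mathbf M(\tau)\prod_{j\in S}R_j^{d+2}\Bigr)\le
Cn+Cz\sum_{i\in\net}\rho_i^{d+1/24}-C^{-1}z\sum_{i\in\net'}\rho_i^{d+1/12}.
\]
By (d), if $R_*$ is large enough, the right side is at most $Cn+CzR_*^{d+1}|S|$. This is \eqref{goal}.
\end{proof}

\section{Vlasov-type scaling}

We now let $\eps\to0$. Let $\mu_\eps$ be states such that
\begin{equation}\label{init}
k_{0,\eps}=\eps^{|\cdot|}k_{\mu_\eps}\le C_0^{|\cdot|},
\end{equation}
and let $k_{t,\eps}$ be the global solutions given by Theorem~\ref{th-global}. The kinetic equation found
in \cite{FKKL2} is $\partial_tp_t(x_1)=\int V(p_t\otimes p_t)(x)\,dx_2$. Under (A1) it has the Boltzmann
form
\begin{equation}\label{boltz}
\partial_tp_t(x_1)=\iint c(x,y)\bigl(p_t(y_1)p_t(y_2)-p_t(x_1)p_t(x_2)\bigr)\,dy\,dx_2 .
\end{equation}

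The bound \eqref{main} deteriorates as $\eps\to0$, and we first derive uniform bounds from it. Fix
$n_0\in\N$. Given a function $u$ of $n$ points, choose at most $n_0$ of the variables. Integrate $|u|$ over
one cell in each of the other variables, and take the essential supremum over the chosen ones. Let
$\|u\|_*$ be the supremum of the result over all choices of variables and cells. Then
$\|u\|_*\le\|u\|_\infty$, with equality if $n\le n_0$.

\begin{proposition}\label{uniform}
For every $T$ and $n_0$ there is $K$, independent of $\eps$, such that
\[
\|k_{t,\eps}^{(n)}\|_*\le K^n,\qquad t\le T,\quad n\le2/\eps .
\]
\end{proposition}

\begin{proof}
These bounds survive weak$^*$ limits, so we consider a finite approximation $k=k^l_t$. For
$|\eta|=p\le n_0$, put $\mathsf m(d\xi)=\eps^pD^l_t(\eta+\xi)\,\la(d\xi)$. By \eqref{approx}, this measure
has mass $k(\eta)$. Let $\Delta$ be a cell and $N=\xi(\Delta)$. By the Mecke identity and \eqref{main},
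\[
\int e^N\,d\mathsf m=\sum_{q\ge0}\frac{(e-1)^q}{q!\,\eps^q}
\int_{\Delta^q}k(\eta+y_1+\dots+y_q)\,dy\le e^{A/\eps},
\]
with a constant $A$ independent of $\eps$, $l$, $\Delta$ and $t\le T$. Distinguishing the cases
$\eps N\le2A$ and $\eps N>2A$, we see that
\[
(\eps N)^q\le(2A)^q+(2\eps)^qq!\,e^{N-A/\eps}.
\]
For $q\le2/\eps$ it follows that $\int(\eps N)^q\,d\mathsf m\le(2A)^qk(\eta)+4^q$. H\"older's inequality
now gives, for arbitrary cells,
\begin{equation}\label{mixed}
\int_{\Delta_{j_1}\times\dots\times\Delta_{j_q}}k(\eta+y_1+\dots+y_q)\,dy\le(2A)^qk(\eta)+4^q .
\end{equation}

Take $q=2$. By (A2) and \eqref{mixed}, the gain part of the last sum in the equation \eqref{hier} for
$k^{(p+1)}$ is bounded by a constant times $\|k^{(p)}\|_\infty+1$. Duhamel's formula and induction on $p$ show
that $\|k^{(p)}\|_\infty$ is bounded for $p\le n_0$, uniformly in $\eps$, $l$ and $t\le T$. Inserting this into
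\eqref{mixed} completes the proof.
\end{proof}

\begin{theorem}\label{th-vlasov}
Let {\rm(A1)--(A3)} hold and $0\le p_0\in L^\infty(\R^d)$.

{\rm(i)} Equation \eqref{boltz} has a unique solution in $C^1\bigl([0,\infty);L^\infty(\R^d)\bigr)$ with
initial value $p_0$, and $p_t\ge0$.

{\rm(ii)} Let \eqref{init} hold, and let $\|k_{0,\eps}^{(n)}-p_0^{\otimes n}\|_\infty\to0$ for each $n$. Then,
for all $n$ and $T$,
\begin{equation}\label{conv}
\sup_{t\le T}\bigl\|k_{t,\eps}^{(n)}-p_t^{\otimes n}\bigr\|_\infty\to0\qquad\text{as }\eps\to0 .
\end{equation}

{\rm(iii)} If $\mu_\eps$ is the Poisson measure with intensity $p_0/\eps$, then the left side of \eqref{conv}
is $O(\eps)$.
\end{theorem}

\begin{proof}
The right side of \eqref{boltz} is a bounded quadratic map of $L^\infty$. Hence there is a unique solution on a
maximal interval $[0,T_{\max})$, and it is unbounded if $T_{\max}<\infty$. We first prove (ii) and (iii) for
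$T<T_{\max}$. Fix $n_0\ge2$. The constants below may depend on $n_0$ and on $\sup_{t\le T}\|p_t\|_\infty$, but
not on $\eps$.

For a finite set $X$ of indices, write $k_X$ for $k_{t,\eps}$ evaluated at $(x_i)_{i\in X}$, and write
$p_i=p_t(x_i)$. As in \cite{PPS}, define the correlation errors by
\[
g_X=\sum_{Y\subset X}k_{X\setminus Y}\prod_{i\in Y}(-p_i),\qquad\text{so that}\qquad
k_X=\sum_{Y\subset X}g_{X\setminus Y}\prod_{i\in Y}p_i .
\]
With $o$ denoting a new index, \eqref{hier} and \eqref{boltz} give
\begin{multline}\label{geq}
\partial_tg_X=\sum_{i\in X}\int V_{io}\bigl(g_{X\cup o}+p_og_X+p_ig_{(X\setminus i)\cup o}\bigr)\,dx_o\\
+\eps\sum_{\{i,j\}\subset X}V_{ij}\bigl(g_X+p_ig_{X\setminus i}+p_jg_{X\setminus j}
+p_ip_jg_{X\setminus\{i,j\}}\bigr).
\end{multline}
Indeed, at a fixed time this is an algebraic identity which is linear in $k$. By polarization it is enough to
check it for $k^{(n)}=(p_t+h)^{\otimes n}$. Then $g^{(n)}=h^{\otimes n}$, and the identity is the product rule.

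By (A2), the operators $V_{ij}$ and $\int V_{io}\,\cdot\,dx_o$ are bounded in the norm $\|\cdot\|_*$, uniformly in
the number of variables. To see this, note that their gain parts replace the variables concerned by variables
integrated over boundedly many cells. Also $\|p_t\otimes u\|_*\le\|p_t\|_\infty\|u\|_*$. So
$y_n(t)=\|g^{(n)}_t\|_*$ satisfies $y_0=1$ and
\begin{equation}\label{gineq}
\|\partial_tg_t^{(n)}\|_*\le Cn(y_n+y_{n+1})+C\eps n(n-1)(y_n+y_{n-1}+y_{n-2}),
\end{equation}
where the second term is absent for $n=1$. By Proposition~\ref{uniform}, there is $K\ge1$ such that
$y_n(t)<K^n$ for $t\le T$ and $1\le n\le2/\eps$.

Let $b\in[\eps,1]$ and $N=\lceil1/b\rceil$, so that $N\le2/\eps$. Put $\omega_0=1$ and
\[
\omega_n(t)=\bigl(K\sqrt{bn}\,e^{\alpha t}\bigr)^n,\qquad n\ge1 .
\]
We claim that the following holds for a large $\alpha$, independent of $b$ and $\eps$: if $y_n<\omega_n$ for
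$1\le n\le N$ at time $0$, then the same is true on $[0,T]$.

Otherwise, let $t$ be the first time at which $y_n=\omega_n$ for some such $n$. Since $y_n<K^n$, we have
$\sqrt{bn}\,e^{\alpha t}<1$. In particular $n<N$, and so $y_{n+1}\le\omega_{n+1}$. At this time,
\[
\omega_{n+1}\le\sqrt{2e}\,K\omega_n,\qquad
\omega_{n-1}\le\frac{\omega_n}{\sqrt{bn}},\qquad
\omega_{n-2}\le\frac{\omega_n}{bn}\quad(n\ge2).
\]
As $\eps n\le bn<1$, the right side of \eqref{gineq} is at most $C'n\omega_n$, where $C'$ does not depend on
$\alpha$. But $\omega_n'=\alpha n\omega_n$. For $\alpha>C'$ this contradicts the choice of $t$, and the claim
follows.

In case (ii), $y_n(0)\to0$ for each $n\ge1$. For fixed $b$, the claim therefore applies for all small $\eps$, and
$\limsup_{\eps\to0}\sup_{t\le T}y_n(t)\le\omega_n(T)$ for $n\le N$. Letting $b\to0$ shows that this limit is zero.
The inversion formula for $k_X$ gives \eqref{conv} for $n\le n_0$, and $n_0$ is arbitrary.

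In case (iii), $y_n(0)=0$ for $n\ge1$, and we take $b=\eps$. Then $y_n=O(\eps^{n/2})$ for each $n$. In particular
$y_n=O(\eps)$ for $n\ge2$. Inequality \eqref{gineq} for $n=1$ and Gronwall's lemma give $y_1=O(\eps)$ as well. The
inversion formula yields the stated rate.

Finally, use Poisson initial states. By \eqref{conv}, $p_t\ge0$ on $[0,T_{\max})$. If $T_{\max}$ were finite,
Proposition~\ref{uniform} with $T=T_{\max}$ would bound $k^{(1)}_{t,\eps}$ uniformly on $[0,T_{\max}]$. By
\eqref{conv}, $p_t$ would then be bounded on $[0,T_{\max})$, which is impossible. Hence $T_{\max}=\infty$.
\end{proof}

\begin{example}[cf.\ {\cite[Example 4.8]{FKKL2}}]
Let $a,b\ge0$ be bounded even functions on $\R^d$ with compact support. For $d\ge2$, let them be bounded away from
zero near the origin. Then the rate
\begin{multline*}
c(x,y)=\bigl(a(x_1-y_1)a(x_2-y_2)+a(x_1-y_2)a(x_2-y_1)\bigr)\\
\times\bigl(b(x_1-x_2)+b(y_1-y_2)\bigr)
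\end{multline*}
satisfies (A1)--(A3). Theorems~\ref{th-global} and~\ref{th-vlasov} apply to it, with no relation required between
$a$ and $b$.
\end{example}

\begin{remark}
The rate in Theorem~\ref{th-local}(ii) is bounded and symmetric, but it has infinite range and does not satisfy
(A3). We do not know whether (A3) can be omitted from Theorem~\ref{th-global} for $d\ge2$. Rates of infinite range
with fast decay are not covered by our global results either.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAJ} E.~Andjel, I.~Armend\'ariz, M.~Jara, Zero-range processes with rapidly growing rates,
arXiv:2004.12410.

\bibitem{BRSS} M.~Bal\'azs, F.~Rassoul-Agha, T.~Sepp\"al\"ainen, S.~Sethuraman, Existence of the zero range process
and a deposition model with superlinear growth rates, arXiv:math/0511287.

\bibitem{BK} J.~Bara\'nska, Yu.~Kozitsky, The global evolution of states of a continuum Kawasaki model with repulsion,
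arXiv:1603.08234.

\bibitem{FKK} D.~Finkelshtein, Yu.~Kondratiev, O.~Kutoviy, Vlasov scaling for stochastic dynamics of continuous
systems, arXiv:1002.4698.

\bibitem{FKKL1} D.~Finkelshtein, Yu.~Kondratiev, O.~Kutoviy, E.~Lytvynov, Binary jumps in continuum.~I. Equilibrium
processes and their scaling limits, \emph{J. Math. Phys.} \textbf{52} (2011), 063304.

\bibitem{FKKL2} D.~Finkelshtein, Yu.~Kondratiev, O.~Kutoviy, E.~Lytvynov, Binary jumps in continuum.~II.
Non-equilibrium process and a Vlasov-type scaling limit, arXiv:1107.4005.

\bibitem{Fr} J.~Fritz, On the diffusive nature of entropy flow in infinite systems: remarks to a paper by
Guo--Papanicolau--Varadhan, \emph{Comm. Math. Phys.} \textbf{133} (1990), 331--352.

\bibitem{HS} R.~Holley, D.~Stroock, In one and two dimensions, every stationary measure for a stochastic Ising model
is a Gibbs state, \emph{Comm. Math. Phys.} \textbf{55} (1977), 37--45.

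\bibitem{KL} C.~Kipnis, C.~Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, Berlin, 1999.

\bibitem{KK} Yu.~Kondratiev, T.~Kuna, Harmonic analysis on configuration space.~I. General theory,
\emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} \textbf{5} (2002), 201--233.

\bibitem{Koz} Yu.~Kozitsky, Evolution of states of a continuum jump model with attraction, arXiv:1612.08198.

\bibitem{KP} Yu.~Kozitsky, K.~Pilorz, Random jumps and coalescence in the continuum: evolution of states of an
infinite system, arXiv:1807.07310.

\bibitem{Le1} A.~Lenard, Correlation functions and the uniqueness of the state in classical statistical mechanics,
\emph{Comm. Math. Phys.} \textbf{30} (1973), 35--44.

\bibitem{Le2} A.~Lenard, States of classical statistical mechanical systems of infinitely many particles.~II,
\emph{Arch. Rational Mech. Anal.} \textbf{59} (1975), 241--256.

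\bibitem{Na} J.~Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.}
\textbf{80} (1958), 931--954.

\bibitem{PPS} T.~Paul, M.~Pulvirenti, S.~Simonella, On the size of chaos in the mean field dynamics,
arXiv:1708.07701.

\bibitem{Ru} D.~Ruelle, Superstable interactions in classical statistical mechanics, \emph{Comm. Math. Phys.}
\textbf{18} (1970), 127--159.

\end{thebibliography}

\end{document}
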